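\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}

\title{Optimal Approximation Thresholds for Geometric\\ Independent Set in Turnstile Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of estimating the maximum cardinality $\alpha$, and the maximum weight $\beta$, of a family of pairwise disjoint objects in a one-pass stream of $n$ insertions and deletions. Bakshi, Chepurko and Woodruff showed that the optimal approximation ratio in small space is $2$ for unit intervals, and lies between $2$ and $8\sqrt3/\pi\approx4.41$ for unit disks.

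We characterize the optimal ratio for Euclidean balls in every fixed dimension and for every fixed range of radii. For $\beta$, it is the supremum of the fractional chromatic numbers of their contact graphs. Every larger ratio is achievable in polylogarithmic space, and every smaller one requires $\Omega(n)$ space. For unit disks we prove that this threshold is at least $13/4$ and strictly below $4$. It equals $4$ once radii may differ by a factor of $3+2\sqrt3$. For $\alpha$, the unit disk threshold is exactly the reciprocal of the constant in Erd\H{o}s's open problem on penny graphs, and so lies in $[16/5,31/8]$. For unit cubes in $\R^d$ the threshold is $2^d$.

For intervals with lengths in $[1,W]$, we estimate $\alpha$ within $2+2\log W/\log S+\eps$ in $S\cdot\poly(\log(n)/\eps)$ space, and show that the leading constant $2$ is optimal. For ratio $2+\eps$, we show that the space complexity of both $\alpha$ and $\beta$ is $W^2$ up to polylogarithmic factors, for $W\le\sqrt n$.
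\end{abstract}

\section{Introduction}
The geometric Maximum Independent Set (\textsf{MIS}) problem asks for a largest pairwise disjoint subfamily of a given family of objects. Its weighted version (\textsf{WMIS}) asks for a heaviest one. Intervals model jobs competing for a machine, while disks and squares model interfering transmitters and overlapping map labels. Offline, the one-dimensional problem is solved exactly by dynamic programming, and unit disks and squares admit approximation schemes by the shifting method \cite{HM85}.

\textbf{Streaming Model.} In a turnstile stream, objects are inserted and deleted, and an algorithm with little memory must estimate the final optimum. Approximation schemes no longer exist, and the basic question is which ratio can be achieved. Bakshi, Chepurko and Woodruff \cite{BCW20} answered it for weighted unit intervals: ratio $2+\eps$ needs only $\poly(\log(n)/\eps)$ space, while ratio $2-\eps$ needs $\Omega(n)$. We call such a number the \emph{threshold} of the problem. We show that their theorem is the one-dimensional case of a general rule: the threshold is determined by the ways in which the objects can \emph{touch}.

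\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Earlier lower bound & Earlier upper bound & Threshold\\ \hline
Unit disks, $\beta$ & $2$ \cite{BCW20} & $8\sqrt3/\pi$ \cite{BCW20} & $\chi(2,1)\in[3.25,\,3.9999]$\\
Unit disks, $\alpha$ & $2$ \cite{BCW20} & $8\sqrt3/\pi$ \cite{BCW20} & $\rho(2,1)\in[3.2,\,3.875]$\\
Disks, fixed $W\ge3+2\sqrt3$ & $2$ \cite{BCW20} & -- & $4$\\
Unit squares & $5/2$ \cite{CDK19} & $4$ (method of \cite{BCW20}) & $4$\\ \hline
\end{tabular}
\caption{Approximation ratios in turnstile streams, with $\pm\eps$ omitted. The constants $\chi$ and $\rho$ are defined in Section~\ref{sec:notation}. The last two rows hold for both $\alpha$ and $\beta$.}
\end{table}

\subsection{Our Contributions}
\begin{enumerate}
\item \textbf{Balls and Cubes.} For balls in $\R^d$ with radii in $[1,W]$, the thresholds for $\beta$ and $\alpha$ are two packing constants, $\chi(d,W)$ and $\rho(d,W)$ (Theorems~\ref{thm:ballupper} and~\ref{thm:balllower}). For $d=1$ both equal $2$. For axis-parallel unit cubes the threshold is $2^d$ (Theorem~\ref{thm:cubes}). Deletions therefore make unit squares strictly harder, since ratio $3+\eps$ is possible for $\alpha$ without them \cite{CDK19}.

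\item \textbf{Unit-radius Disks.} Planarity gives $\chi(2,W)\le4$, and equality holds for $W\ge3+2\sqrt3$. One might expect $4$ to be the answer for weighted unit disks too. We disprove this by showing that every contact graph of unit disks has fractional chromatic number at most $4-1/7405$ (Theorem~\ref{thm:penny}).

\item \textbf{Arbitrary Length Intervals.} For lengths in $[1,W]$ we determine the trade-off between space and approximation of $\alpha$, including its leading constant (Theorems~\ref{thm:tradeoff} and~\ref{thm:intlower}). For weighted intervals, ratio $2k+\eps$ is achievable in $W^{2/k}\poly(\log(n)/\eps)$ space, and the exponent is optimal for $k=1$ (Theorems~\ref{thm:intweighted} and~\ref{thm:intlower}).
\end{enumerate}

Three questions remain open. We do not find the numerical values of $\chi(2,1)$ and $\rho(2,1)$; the second is equivalent to Erd\H{o}s's problem. Our algorithm at the exact threshold has a non-explicit dependence on $\eps$, although the dependence is polynomial for intervals, for cubes, and for disks at ratio $4+\eps$. Finally, for weighted intervals of arbitrary length, our trade-off is tight only up to a factor of about $2$ in the ratio.

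\section{Related Work}
Streaming interval selection was introduced by Emek, Halld\'orsson and Ros\'en \cite{EHR16}, and its estimation version by Cabello and P\'erez-Lantero \cite{CP17}. Cormode, Dark and Konrad \cite{CDK19} proved the bounds $5/2$ and $3$ for unit squares in insertion-only streams. They also introduced the Chained Index problem, which was later applied to $2$-intervals \cite{BKO22}.

In turnstile streams, \cite{BCW20} also gives ratio $2+\eps$ for unweighted intervals in $\poly(W\log(n)/\eps)$ space. Dark, Diddapur and Konrad \cite{DDK23} ruled out constant ratios for unrestricted lengths, using an augmented form of Chained Index; see also \cite{Sun24}. Our Lemma~\ref{lem:layer} is a variant of that problem, proved by a hybrid argument as in \cite{FNSZ20}. Chan and Yu \cite{CY25} obtained ratio $O(1/\gamma^2)$ for rectangles and fat objects in roughly $U^{\gamma}$ space, where $U$ is the coordinate range.

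The closest precursor of our algorithm for balls is the offline method of da Fonseca, de S\'a and de Figueiredo \cite{FSF17}. They combine a fine grid with the Four Color Theorem to obtain ratio $4+\eps$ for weighted unit disks, and give an example on which their method loses a factor $13/4$. Liaw, Liu and Reiss \cite{LLR17} carried this method to unweighted insertion-only streams. We extend it to weights and deletions, and show that as the grid is refined it becomes optimal among \emph{all} algorithms using $o(n)$ space.

Erd\H{o}s asked for the least possible independence number $F(m)$ of an $m$-vertex \emph{penny graph}, that is, a contact graph of congruent disks. The best known bounds are
\begin{equation}\label{eq:erdos}
8/31\le\lim_{m\to\infty}F(m)/m\le5/16,
\end{equation}
due to Swanepoel \cite{Swa02} and to Pach and T\'oth \cite{PT96} respectively; see \cite{DL26} for a recent account. We know of no earlier bound below $4$ on the supremum of the fractional chromatic numbers of penny graphs.

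\section{Notation and Problem Definitions}\label{sec:notation}
Objects are closed. A stream has at most $n$ updates, and only objects that are present may be deleted. Coordinates and radii are multiples of $1/\Delta$ of absolute value at most $\Delta$, and weights are integers in $[1,\Delta]$, where $\Delta=n^{O(1)}$ is an integer. Our algorithms work for every fixed exponent. In the lower bound for balls, the exponent depends on $d$, $W$ and $\eps$.

A $c$-approximation to $\beta$ outputs $Y$ with $\beta/c\le Y\le\beta$ with probability at least $2/3$, and likewise for $\alpha$. Space is measured in bits, logarithms are binary, and $\Ot$ hides factors $\poly(\log(n)/\eps)$. We assume that all parameters, including $1/\eps$, are at most $\poly(n)$. For a function $w$ and a set $X$ we write $w(X)=\sum_{x\in X}w(x)$. For a graph $G=(V,E)$, let $\alpha_w(G)$ be the maximum weight of an independent set.

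\begin{definition}[Contact constants]
A \emph{packing} is a finite family of balls with disjoint interiors. Its \emph{contact graph} joins the pairs that touch. Let
\[
\chi(d,W)=\sup_{G,w}\frac{w(V)}{\alpha_w(G)},\qquad \rho(d,W)=\sup_G\frac{|V|}{\alpha(G)},
\]
where $G$ ranges over contact graphs of nonempty packings in $\R^d$ with radii in $[1,W]$, and $w$ ranges over positive integer weights.
\end{definition}
Both constants are finite, since these graphs have bounded degree. By linear programming duality, $\chi(d,W)$ is the supremum of their fractional chromatic numbers. Since $F$ is subadditive, the limit in \eqref{eq:erdos} equals $\inf_m F(m)/m=1/\rho(2,1)$.

\section{Technical Overview}
\subsection{Balls and Cubes}
\begin{theorem}[Theorems~\ref{thm:ballupper} and~\ref{thm:balllower}, informal]
For balls in $\R^d$ with radii in $[1,W]$, the threshold is $\chi(d,W)$ for $\beta$ and $\rho(d,W)$ for $\alpha$.
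\end{theorem}
The algorithm cuts space into bounded windows and enlarges each ball slightly so that it lies on a grid. A window then has few possible balls, and a sample of windows can be recovered exactly. Two disjoint balls collide after rounding only if they almost touch. By compactness, the collisions within a window form a subgraph of a true contact graph.

For the lower bound, take any packing and order its balls along a generic direction. Replace each ball by many translates in that direction, using a much smaller step for each successive ball. After deletions, each cluster consists of \emph{decoys} and possibly one \emph{special} ball. The special balls are pairwise disjoint, whereas the decoys realize every edge of the contact graph. A small memory cannot tell whether the special balls are present.

\subsection{Parametrized Algorithms for Arbitrary Length Intervals}
\begin{theorem}[Theorems~\ref{thm:tradeoff} and~\ref{thm:intlower}, informal]
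For lengths in $[1,W]$ and space $W^\gamma$, where $0<\gamma<1$, the optimal ratio for $\alpha$ lies between $2\lceil1/\gamma\rceil$ and $2/\gamma+2$.
\end{theorem}
Space $S$ pays for about $\log S$ bits of precision, to be shared by the two endpoints of an interval. We keep one rounded copy for every way of sharing them. A telescoping sum shows that the copies of an optimal solution cover each point at most about $2\log S+2\log W$ times. Coloring the copies gives the result.

\subsection{Unit-Radius Disks}
\begin{theorem}[Theorem~\ref{thm:penny}, informal]
The threshold for weighted unit disks is strictly less than $4$.
\end{theorem}
We play two constructions of independent sets against each other. A vertex in at most two triangles can be given two colors in a four-coloring. Where triangles are abundant, the graph consists of pieces of triangular lattices, which are three-colorable. Only the vertices at which two pieces are hinged do badly in both constructions, and a discharging argument pays for them.

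\appendix
\newpage
\noindent{\Huge\textbf{Appendix}}

\section{Balls and Cubes in Turnstile Streams}
\begin{theorem}\label{thm:ballupper}
Consider a turnstile stream of balls in $\R^d$ with radii in $[1,W]$.
\begin{enumerate}
\item For fixed $d$, $W$ and $\eps>0$, there are a $(\chi(d,W)+\eps)$-approximation to $\beta$ and a $(\rho(d,W)+\eps)$-approximation to $\alpha$ in $\poly(\log n)$ space.
\item For $d=2$ and every integer $1\le k\le\log(2W)$, there is a $(4k+\eps)$-approximation to $\beta$ in $\Ot(W^{O(1/k)})$ space.
\end{enumerate}
\end{theorem}

We need two sampling lemmas. They use subsampling and level sets in the manner of \cite{IW05,BCW20}, together with the following standard tool.

\begin{theorem}[Sparse Recovery \cite{JST11}]\label{thm:sparse}
Consider turnstile updates to an integer vector whose dimension and entries are bounded by $\poly(n)$. There is a sketch of $s\cdot\poly(\log n)$ bits that returns the vector if it has at most $s$ nonzero entries, and otherwise reports failure. It errs with probability $1/\poly(n)$.
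\end{theorem}

\begin{lemma}\label{lem:count}
Suppose that $\poly(n)$ possible items are partitioned into groups, and that items are inserted and deleted. Fix a property of a group that depends only on its name and on which of its items are present, and that fails when none are. At the end of the stream, let $Q$ groups have the property and let $M$ distinct items be present. Given $T\ge1$ and $\eta\in(0,1)$, one can estimate $Q$ within additive error $\eta(Q+M/T)$, with probability $1-\eta$, in $T\cdot\poly(\log(n)/\eta)$ space.
\end{lemma}
\begin{proof}
Let $R=Q+M/T$. Choose $h=O(\log n)$ so that $R\le2^h$ on every input, and put $\Lambda=3(h+1)/\eta^3$. For $i=0,\dots,h$, sample groups pairwise independently at rate $2^{-i}$, and apply Theorem~\ref{thm:sparse} to their items with $s=\lceil6T\Lambda/\eta\rceil$. Let $\widehat Q_i$ be $2^i$ times the number of sampled groups with the property. Output $\widehat Q_i$ for the least $i$ at which recovery succeeds.

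Let $i^*$ be the largest integer with $2^{i^*}\le\max(1,R/\Lambda)$. For $i\le i^*$, the variable $\widehat Q_i$ has mean $Q$ and variance $Q(2^i-1)\le R^2/\Lambda$. By Chebyshev's inequality, all these estimates are within $\eta R$ of $Q$, except with probability $\eta/3$. At level $i^*$ the expected number of surviving items is $M/2^{i^*}\le2T\Lambda$. So more than $s$ survive with probability at most $\eta/3$. Errors of the sketches contribute at most another $\eta/3$.
\end{proof}

\begin{lemma}\label{lem:window}
Suppose that each item $x$ belongs to a group, called its window, and has a shape, a weight $1\le w(x)\le\poly(n)$ and a size $z(x)>0$. Suppose that present items of one window with pairwise disjoint shapes have total size at most $1$. Let $f(c)$ be the maximum weight of such a family in window $c$, and let $\Phi=\sum_cf(c)$. If the distinct present items are guaranteed to satisfy
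\[
\sum_x w(x)/z(x)\le T\Phi,
\]
then $\Phi$ has a $(1+\eps)$-approximation in $\Ot(T)$ space, with failure probability $1/\poly(n)$.
\end{lemma}
\begin{proof}
Put $\tau_{-1}=0$ and $\tau_j=(1+\eps)^{j-1}$ for $0\le j\le J$, where $J=O(\log(n)/\eps)$ makes $\tau_J$ exceed every possible $f(c)$. At level $j$ keep the items with $w(x)\ge\eps\tau_jz(x)$. There are $M_j\le T\Phi/(\eps\tau_j)$ of them. The optimum $f_j(c)$ of the kept items in $c$ satisfies
\[
f(c)-\eps\tau_j\le f_j(c)\le f(c).
\]
Let $Q_j\le\Phi/\tau_j$ count the windows with $f_j(c)\ge\tau_j$. A nonempty window is counted whenever $(1+\eps)\tau_j\le f(c)$, and never when $\tau_j>f(c)$. Hence
\[
\Phi/(1+\eps)^2\le\sum_j(\tau_j-\tau_{j-1})Q_j\le\Phi.
\]
Estimate each $Q_j$ by Lemma~\ref{lem:count}, with parameters $T/\eps$ and $\eta=\eps/(100(J+1))$. Each error is at most $2\eta\Phi/\tau_j$, so the sum has error at most $\eps\Phi$ with probability $0.99$. Take the median of $O(\log n)$ copies, scale it down, and adjust $\eps$.
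\end{proof}

\begin{mdframed}[frametitle={Algorithm 1: Rounded Windows.}]
\textbf{Input:} A stream of weighted balls with radii in $[1,W]$, and $\eps,\delta\in(0,1)$.
\begin{enumerate}
\item Put $q=\lceil d/\eps\rceil$ and $L=3Wq$. Run Steps 2--4 for each $j\in\{0,\dots,q-1\}$.
\item Cut $\R^d$ into windows by the hyperplanes $x_i\in3Wj+L\Z$. Ignore balls that meet one of them.
\item Move each center to a nearest point of $(\delta/d)\Z^d$, replace the radius $r$ by $\delta\lceil r/\delta\rceil+\delta$, and round the weight down to a power of $1+\eps$. The result is an item of the ball's window.
\item Estimate $\Phi$ by Lemma~\ref{lem:window}.
\end{enumerate}
\textbf{Output:} The largest of the $q$ estimates.
\end{mdframed}

A rounded ball contains the original and lies within distance $3\delta$ of it. Call two disjoint balls \emph{close} if the distance between them is at most $6\delta$.

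\begin{lemma}\label{lem:close}
Consider pairwise disjoint balls with radii in $[1,W]$ in a cube of side $L$.
\begin{enumerate}
\item For some $\delta=\delta(d,W,L)>0$, the graph of close pairs is always a spanning subgraph of the contact graph of a packing with radii in $[1,W]$.
\item For $d=2$ and $\delta=1/40$, the graph of close pairs is planar.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise take counterexamples with $\delta\to0$. The number of balls is bounded by volume. So along a subsequence the graph is constant and all centers and radii converge. The limit is a packing in which every edge of that graph is a contact, a contradiction.

(2) No point is within $0.15$ of three of the disks. Otherwise these would contain three disjoint unit disks with centers within $1.15$ of the point, and two of those centers would be at distance at most $1.15\sqrt3<2$. Consequently the shortest segments joining close pairs avoid each other and all third disks. This gives a plane drawing.
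\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ballupper}]
Disjoint items of a window come from disjoint balls, and balls in different windows are disjoint. Hence $\Phi\le\beta$ for every shift $j$. A ball is ignored for at most $d$ shifts, so some shift retains weight $(1-\eps)\beta$ of an optimal solution.

Take $\delta$ from Lemma~\ref{lem:close}(1). In each window, the retained optimal balls have a subfamily with no close pair and at least a $1/\chi(d,W)$ fraction of their weight. This subfamily stays disjoint after rounding. Therefore
\[
\Phi\ge\frac{(1-\eps)\beta}{(1+\eps)\chi(d,W)}.
\]
With unit weights, the same argument applies with $\rho(d,W)$.

A window holds at most $K=O_d(L^d)$ disjoint balls, so we give every item size $1/K$. A window has $T_0=\poly(W/(\eps\delta))\log n$ possible items, and each present one has weight at most $f(c)$. Thus Lemma~\ref{lem:window} applies with $T=KT_0$. Adjusting $\eps$ proves part 1.

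For part 2 with $k=1$, use Lemma~\ref{lem:close}(2) and the Four Color Theorem instead. For general $k$, split the radii into $k$ ranges of ratio $W^{1/k}$, rescale each, and output the largest estimate. One of the ranges has optimum at least $\beta/k$.
\end{proof}

\subsection{Lower Bound for Balls}
\begin{theorem}\label{thm:balllower}
Fix $d$, $W$ and $\eps>0$. For balls in $\R^d$ with radii in $[1,W]$, every $(\chi(d,W)-\eps)$-approximation to $\beta$, and every $(\rho(d,W)-\eps)$-approximation to $\alpha$, requires $\Omega(n)$ space.
\end{theorem}

All our lower bounds use the following structure.

\begin{definition}[Layered family]
There are $h$ layers, each with one or two \emph{slots}. A slot $i$ in layer $\ell$ has a weight $w_i$, a linear order $\prec_i$ on $[N]$, and objects $O_i(\sigma_1,\dots,\sigma_{\ell-1};a)$ of weight $w_i$, with all arguments in $[N]$. Given $\sigma\in[N]^h$, the object of this slot with $a=\sigma_\ell$ is \emph{special}, and those with $a\succ_i\sigma_\ell$ are \emph{decoys}. The family has \emph{gap} $\Gamma$ if, for every $\sigma$, the special objects are pairwise disjoint and every disjoint family of decoys has weight at most $\sum_iw_i/\Gamma$.
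\end{definition}
Unless stated otherwise, $\prec_i$ is the usual order and $w_i=1$.

\begin{lemma}\label{lem:layer}
Let a layered family have gap $\Gamma$, and let $c<\Gamma$. Every $c$-approximation for streams of at most $4hN$ updates of its objects uses $\Omega(N/h^2)$ space.
\end{lemma}
\begin{proof}
Suppose the algorithm uses $s$ bits. Choose $\sigma$ uniformly, and choose an independent uniform string $X_i\in\{0,1\}^N$ for each slot. For $i$ in layer $\ell$, call $X_i(\sigma_\ell)$ its special bit. Layer by layer, insert the objects $O_i(\sigma_1,\dots,\sigma_{\ell-1};a)$ with $X_i(a)=1$. After the last layer, delete those inserted with $a\prec_i\sigma_\ell$. Accept if the output exceeds $\sum_iw_i/\Gamma$.

Let $p_t$ be the acceptance probability when the special bits are set to $1$ in layers $1,\dots,t$ and to $0$ in the others. For $t=0$ only decoys remain, and for $t=h$ all special objects remain. So $p_h-p_0\ge1/3$.

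Fix $\ell$. Set the special bits to $1$ before layer $\ell$ and to $0$ after it, and leave the vector $Z$ of special bits of layer $\ell$ uniform. Conditioning on $Z=\mathbf 1$ or $Z=\mathbf 0$ gives acceptance probability $p_\ell$ or $p_{\ell-1}$. Define:
\begin{itemize}
\item $R$, the algorithm's random bits together with the indices and strings of the earlier layers;
\item $M$, the memory after the insertions of layer $\ell$;
\item $P$, the index $\sigma_\ell$ together with the bits $X_i(a)$, $a\prec_i\sigma_\ell$, of layer $\ell$.
\end{itemize}
Then $Z$ is independent of $(P,R)$. Also $\sigma_\ell$ is independent of the tuple formed by $M$, $R$ and the strings of layer $\ell$.

Expand $I(Z;M\mid P,R)$ by the chain rule over the slots. In the term of slot $i$, condition further on the whole string $X_{-i}$ of the other slot, if there is one. This cannot decrease the term, because $X_{-i}$ is conditionally independent of the special bit of $i$. Thus
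\begin{align*}
I(Z;M,P,R)&\le\sum_i\frac1N\sum_{a\in[N]}I\bigl(X_i(a);M\mid (X_i(a'))_{a'\prec_i a},X_{-i},R\bigr)\\
&=\frac1N\sum_iI(X_i;M\mid X_{-i},R)\le\frac{2s}N.
\end{align*}
The rest of the stream can be generated from $(P,R)$ and fresh randomness. So the acceptance bit carries at most $2s/N$ bits of information about $Z$. Each value of $Z$ has probability at least $1/4$, and Pinsker's inequality gives $(p_\ell-p_{\ell-1})^2/4\le2s/N$. Summing the differences over $\ell$ yields $1/3\le h\sqrt{8s/N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balllower}]
Choose a weighted packing whose contact graph $G$ has $\Gamma=w(V)/\alpha_w(G)>\chi(d,W)-\eps$. For $\alpha$, use unit weights and $\rho(d,W)$. Let the centers be $p_1,\dots,p_h$ and the radii $r_1,\dots,r_h$, numbered in increasing order along a generic unit vector $u$. For some $\kappa\in(0,1]$,
\[
\langle u,p_j-p_i\rangle\ge\kappa\|p_j-p_i\|\qquad\text{for all }i<j.
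\]
Put $s_i=\kappa(3N)^{-i}$, so that $N\sum_{l>i}s_l\le s_i/2$ and $Ns_i\le\kappa/3$. Layer $i$ has one slot, of weight $w_i$. Its object with index $a$ is the ball with radius $r_i$ and center
\[
p_i+\Bigl(\sum_{l<i}\sigma_ls_l+as_i\Bigr)u.
\]

Fix $i<j$ and write $x=p_j-p_i$. The centers of the two special balls differ by $x+tu$ with $t\ge s_h$. Their distance is at least $\|x\|+\kappa t\ge r_i+r_j+\kappa s_h$. So the special balls are pairwise disjoint.

Now let $ij$ be an edge of $G$. Take a decoy of layer $i$, with index $a>\sigma_i$, and any object of layer $j$, with index $b$. Their centers differ by $x-tu$, where
\[
t=(a-\sigma_i)s_i-\sum_{i<l<j}\sigma_ls_l-bs_j\in[s_i/2,\kappa/3].
\]
Since $t\le\kappa\|x\|$, we have
\[
\|x-tu\|^2\le\|x\|^2-\kappa t\|x\|\le(\|x\|-\kappa t/2)^2.
\]
So the centers are at distance at most $r_i+r_j-\kappa s_h/4$, and the balls intersect. Any two objects of one layer also intersect. Hence a disjoint family of decoys corresponds to an independent set of $G$, and the family has gap $\Gamma$.

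All these intersections and separations hold with margin $\Omega(N^{-h})$. They survive rounding the centers, and rounding the radii down, to multiples of $1/\Delta$ for a suitable $\Delta=O(N^h)$. Since $h$ is a constant, Lemma~\ref{lem:layer} with $N=\lfloor n/(4h)\rfloor$ completes the proof.
\end{proof}

\subsection{Unit Cubes}
\begin{theorem}\label{thm:cubes}
Fix $d$. For axis-parallel unit cubes in $\R^d$, there is a $(2^d+\eps)$-approximation to $\beta$ in $\Ot(1)$ space. Every $(2^d-\eps)$-approximation to $\alpha$ requires $\Omega(n)$ space.
\end{theorem}
\begin{proof}
The upper bound is the parity argument of \cite{BCW20}. Assign each cube to the half-open integer cell containing its lowest corner, and split the cells into $2^d$ parity classes. Within a class, two cubes intersect exactly when they share a cell. The optimum of the class is thus the sum of the maximum weights of its cells. Estimate it by Lemma~\ref{lem:window}, with cells as windows and one item of size $1$ for each rounded weight, all with the same shape. Output the largest estimate.

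For the lower bound, list the sign vectors $e_1,\dots,e_h\in\{\pm1\}^d$, where $h=2^d$. Put
\[
s_i=(4N)^{-i},\qquad z_0=0,\qquad z_i=z_{i-1}-(\sigma_i+\tfrac12)s_ie_i.
\]
Layer $i$ has one slot, whose object $a$ is the cube with opposite corners $y=z_{i-1}-as_ie_i$ and $y+e_i$. We have $\|z_h-z_i\|_\infty<s_i/2$. So each coordinate of $z_h-y$, multiplied by the corresponding sign of $e_i$, lies strictly between $(a-\sigma_i-1)s_i$ and $(a-\sigma_i)s_i$. Hence every decoy contains $z_h$, while the special cubes lie in distinct open orthants at $z_h$. The gap is $2^d$, and Lemma~\ref{lem:layer} applies.
\end{proof}

\section{Arbitrary Length Intervals in Turnstile Streams}
In this section all lengths lie in $[1,W]$, and $W$ may grow with $n$. An interval has \emph{scale} $j$ if its length is in $[2^j,2^{j+1})$. Its \emph{cell} is the interval $[t2^j,(t+1)2^j)$, $t\in\Z$, that contains its left endpoint. Splitting the cells by $t\bmod3$ gives the following fact.
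\begin{equation}\label{eq:third}
\text{If intervals of one scale occupy $m$ cells, at least $m/3$ of them are pairwise disjoint.}
\end{equation}

\subsection{Algorithms with Parametrized Space Complexity}
\begin{theorem}\label{thm:intweighted}
For every integer $1\le k\le\log(2W)$, there is a $(2k+\eps)$-approximation to $\beta$ in $\Ot(W^{2/k})$ space.
\end{theorem}
\begin{proof}
By splitting the lengths into $k$ ranges, we may assume $k=1$. Run Algorithm 1 with $d=1$, but round endpoints outward to multiples of $1/2$. Non-consecutive intervals of a disjoint family are more than $1$ apart, so they stay disjoint. Taking alternate intervals shows that $(1-\eps)\beta/(2+2\eps)\le\Phi\le\beta$ for the best shift.

Give a rounded interval $I$ size $|I|/(L+1)$. Fix a window $c$, a scale $j$ and a rounded weight $w$. By \eqref{eq:third}, the corresponding items occupy at most $3f(c)/w$ cells, and a cell has at most $4^{j+1}$ such items. Their contribution to $\sum_x w(x)/z(x)$ is at most $12(L+1)2^jf(c)$. Summing over $j$, $w$ and $c$ shows that Lemma~\ref{lem:window} applies with $T=O(W^2\eps^{-2}\log n)$.
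\end{proof}

\begin{theorem}\label{thm:tradeoff}
For every $S\ge2$, there is a $\bigl(2+2\frac{\log W}{\log S}+\eps\bigr)$-approximation to $\alpha$ in $\Ot(S)$ space.
\end{theorem}

Let $b=\lceil\log S\rceil$. An interval $I$ of scale $j$ has $b$ \emph{copies}, indexed by $a=0,\dots,b-1$. Copy $a$ has its left endpoint rounded down to a multiple of $2^{j-2-a}$, and its right endpoint rounded up to a multiple of $2^{j-2-(b-1-a)}$. Let $\widehat\alpha$ be the maximum number of pairwise disjoint copies of input intervals.

\begin{lemma}\label{lem:load}
We have $\alpha/(2+2\log(W)/b)\le\widehat\alpha\le\alpha$. The number of distinct copies is $O(\alpha Sb\log(2W))$.
\end{lemma}
\begin{proof}
Each copy contains its original, so $\widehat\alpha\le\alpha$. Fix an optimal solution and a point $x$. We count the copies of optimal intervals that contain $x$. At most two optimal intervals meet $(x-\frac12,x+\frac12)$, and they contribute at most $2b$ copies.

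Let $I$ lie to the right of $x$ at distance $D>0$. If copy $a$ contains $x$, then $a<\log(|I|/(4D))$. So if any copy does, at most $\log(|I|/(2D))$ do. Let $I_1,\dots,I_t$ be the remaining optimal intervals to the right of $x$ that have such a copy, at distances $\frac12\le D_1<\dots<D_t$. Since $D_{i+1}\ge|I_i|$, they contribute at most
\[
\sum_{i=1}^t\log\frac{|I_i|}{2D_i}\le\log\frac{|I_t|}{2D_1}\le\log W.
\]
The left side is symmetric. Thus the $b\alpha$ copies, counted with multiplicity, cover each point at most $2b+2\log W$ times. Being intervals, they split into at most that many disjoint families. The largest family gives the lower bound.

Finally, fix $j$ and $a$. By \eqref{eq:third}, the input intervals of scale $j$ occupy at most $3\alpha$ cells. Each cell allows $O(2^a)$ rounded left endpoints and $O(2^{b-a})$ rounded right endpoints. Summing over $j$ and $a$ bounds the number of copies.
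\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
It suffices to estimate $\widehat\alpha$. Translate all copies into $[0,2^H)$, where $H=O(\log n)$, and consider the tree of half-open dyadic intervals down to length $1$. For a node $v$, let $f(v)$ be the maximum number of disjoint copies contained in $v$. Leaves have $f=0$.

If $v$ has children $v_0$ and $v_1$, then every copy contained in $v$ but in neither child contains the midpoint of $v$. Hence $f(v)-f(v_0)-f(v_1)\in\{0,1\}$. By telescoping, $\widehat\alpha$ is the number of nodes at which this difference is $1$.

Apply Lemma~\ref{lem:count} with nodes as groups, and one item for each pair of a node and a copy contained in it. The difference at $v$ is determined by the items of $v$. By Lemma~\ref{lem:load}, $M\le T\widehat\alpha$ for some $T=S\cdot\poly(\log n)$. The error is therefore at most $2\eta\widehat\alpha$. Take $\eta$ to be a small multiple of $\eps/\log(2W)$ and scale the estimate down.
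\end{proof}

\subsection{Lower Bounds}
\begin{theorem}\label{thm:intlower}
The following hold for unweighted intervals with lengths in $[1,W]$.
\begin{enumerate}
\item Let $k\ge1$ be an integer, $W\ge6^k$ and $n\ge2kW^{1/k}$. Every ratio below $2k+2$ requires $\Omega(W^{1/k}/k^2)$ space.
\item Let $8\le W\le\sqrt n$. Every ratio below $5/2$ requires $\Omega(W^2)$ space.
\end{enumerate}
\end{theorem}
\begin{proof}
Define a layer $\mathcal L(z,s)$ with two slots. For $a\in[N]$ and $y=z+as$, its objects are
\[
[\,y-s/2-Ns,\ y-s/2\,]\qquad\text{and}\qquad[\,y+s/2,\ y+s/2+Ns\,].
\]
The first slot has the usual order and the second has the reverse order. If the layer's index is $\sigma$, let its \emph{core} be the interval of length $s$ centered at $z+\sigma s$. The two special intervals lie on opposite sides of the core, and every decoy contains the core. All objects, and the core, lie in $(z-Ns,z+3Ns)$.

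(1) Put $N=\lfloor W^{1/k}/6\rfloor$. For $\ell=1,\dots,k+1$, use the layer $\mathcal L(z_{\ell-1},s_\ell)$, where
\[
s_\ell=(6N)^{k+1-\ell}/N,\qquad z_0=0,\qquad z_\ell=z_{\ell-1}+\sigma_\ell s_\ell.
\]
The lengths $Ns_\ell$ lie in $[1,W]$. Since $3Ns_{\ell+1}=s_\ell/2$, each layer lies in the interior of the preceding core. So the $2k+2$ special intervals are disjoint, and all decoys contain the last core. Apply Lemma~\ref{lem:layer} with gap $2k+2$.

(2) Put $m=\lfloor W/8\rfloor$ and $N=m^2$. The first layer has one slot. Identify its indices with the pairs $(a,a')\in[m]^2$ in lexicographic order, and let the objects be $[-4a,4a']$. If $[-4p,4q]$ is special, then every decoy contains $[-4p-4,-4p]$ or $[4q,4q+4]$.

The other two layers are $\mathcal L(-4p-3,1/N)$ and $\mathcal L(4q+1,1/N)$. They consist of unit intervals in the interiors of these two ranges. The five special intervals are disjoint. A disjoint family of decoys has at most one member in each layer, and cannot use all three layers. Apply Lemma~\ref{lem:layer} with gap $5/2$.
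\end{proof}

To compare the bounds, let $W=n^\theta$ for a fixed $\theta\in(0,1)$, and allow $s$ bits of space.
\begin{itemize}
\item If $s=W^\gamma$ with $0<\gamma<1$, take $k=\lceil1/\gamma\rceil-1$. The infimum of the achievable ratios for $\alpha$ lies in $[2\lceil1/\gamma\rceil,\ 2/\gamma+2]$.
\item If $s=(\log n)^{\omega(1)}$ and $s=n^{o(1)}$, take $k=\lfloor\log W/\log(s\log^3n)\rfloor$. The optimal ratio for $\alpha$ is $(2+o(1))\log W/\log s$.
\item If $s=\log^Cn$ for a large enough constant $C$, the optimal ratio is $\Theta(\log n/\log\log n)$ for both $\alpha$ and $\beta$.
\end{itemize}

\section{Unit Radius Disks in Turnstile Streams}
It remains to bound the contact constants in the plane.

\begin{theorem}\label{thm:penny}
The following hold.
\begin{enumerate}
\item $\chi(2,W)=\rho(2,W)=4$ for $W\ge3+2\sqrt3$.
\item $16/5\le\rho(2,1)\le31/8$.
\item $13/4\le\chi(2,1)\le4-1/7405$.
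\end{enumerate}
\end{theorem}

Contact graphs of disks are planar, so $\rho(2,W)\le\chi(2,W)\le4$. Three mutually tangent disks of radius $3+2\sqrt3$ enclose a unit disk tangent to all three, which gives $K_4$. This proves part 1. Part 2 restates \eqref{eq:erdos}.

From now on, a penny graph is a finite set of points at mutual distances at least $1$, with edges at distance exactly $1$. The ratio $13/4$ appears in \cite{FSF17}, and we give a configuration for completeness. Let $r_0=(0,0)$ and $r_4=(1/2,\sqrt{11}/2)$. Let $c$ be the rightmost point at distance $1$ from both. Divide the longer arc from $r_0$ to $r_4$ of the unit circle about $c$ into $60^\circ$ steps by points $r_1,r_2,r_3$. The points $c,r_1,r_2,r_3$ have first coordinate greater than $1/2$, so adding all mirror images in the vertical axis gives a penny graph on $11$ points.

Give $c$ and its image $c'$ weight $2$. Give weight $1$ to the other nine points, which form a cycle. An independent set containing two, one or none of $c,c'$ contains at most zero, two or four other points, respectively. So $w(V)=13$ and $\alpha_w=4$.

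For the upper bound, fix a penny graph $G=(V,E)$ with weights $w$, and put
\[
\Xi=4\alpha_w(G)-w(V).
\]
We will show that $\Xi\ge w(V)/29619$.

The \emph{link} of a vertex is the graph induced on its neighbors. Neighbors are at least $60^\circ$ apart, and are adjacent exactly when they are $60^\circ$ apart. So a link is either the cycle $C_6$, or a union of paths with at most five vertices in total. Let $A$, $B$ and $C$ be the sets of vertices lying in at most two, exactly three, and at least four triangles. Writing $P_i$ for the path on $i$ vertices, the links in $C$ are $P_5$ and $C_6$. The links in $B$ are $P_4$, $P_4+P_1$ and $P_3+P_2$. Let $H\subseteq B$ be the set of \emph{hinges}, the vertices with link $P_3+P_2$.

\begin{lemma}\label{lem:patch}
$9\,\Xi\ge3w(C)+w(B\setminus H)-5w(H)-9w(A)$.
\end{lemma}
\begin{proof}
A \emph{patch} is a maximal set of triangles connected through shared edges. Its vertices lie in one triangular lattice. Each patch independently picks one of the three color classes of its lattice, uniformly at random. Mark a vertex of $B\cup C$ if every patch containing it picks it. A hinge lies in at most two patches, so it is marked with probability at least $1/9$. Every other vertex of $B\cup C$ lies in one patch and is marked with probability $1/3$.

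An edge between marked vertices lies in no triangle, so both its ends have link $P_4+P_1$. Such a vertex has only one edge outside triangles. Both ends of that edge are marked with probability at most $1/9$, and never if they share a patch. When both are marked, unmark a uniformly random end.

The marked vertices are now independent, and each vertex of $B\setminus H$ remains marked with probability at least $1/3-1/18=5/18$. Therefore $36\alpha_w(G)\ge12w(C)+10w(B\setminus H)+4w(H)$. Subtract $9w(V)$.
\end{proof}

\begin{definition}[Move]
A \emph{move at $u$} is a pair $(D,J)$ of one of the following forms:
\begin{itemize}
\item $D=J=\emptyset$;
\item $D=\emptyset$ and $J=\{u\}$, where $u\in A$;
\item $D=\{u\}$, and $J$ consists of one vertex, or two nonadjacent vertices, of $B$, each lying in a triangle with $u$.
\end{itemize}
Let $g(u)\ge0$ be the maximum of $w(J)-w(D)$ over all moves at $u$.
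\end{definition}

\begin{lemma}\label{lem:move}
$g(V)\le81\,\Xi$.
\end{lemma}
\begin{proof}
By comparing areas, at most $81$ vertices lie within distance $4$ of a given vertex, itself included. So $V$ splits into $81$ classes, each having pairwise graph distances at least $5$. It suffices to prove $g(U)\le\Xi$ for each class $U$.

Choose a best move at each $u\in U$, and delete all the sets $D$. Each vertex $v$ of a set $J$ now lies in at most two triangles. Cutting the cyclic order of its remaining neighbors at the link edges divides them into at most two independent arcs. Split $v$ into one vertex per arc, joined to that arc, and contract all edges at these new vertices. The result is planar.

We claim that it has no loop. Different moves affect disjoint sets of vertices, and each arc is independent. So a loop could only arise from a move at $u$ with $J=\{v,v'\}$, where $v$ and $v'$ have a common neighbor $z\ne u$. There is at most one such $z$, since two circles meet in at most two points. Only the two arcs containing $z$ are merged. A loop would thus come from an edge $pp'$ between these arcs, with $p,p'\ne z$.

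The paths $vuv'$, $vzv'$ and $vpp'v'$ would then be internally disjoint. In the plane, one of them lies inside the cycle formed by the other two. So a cycle with at most five edges would enclose a vertex. This is impossible, because an edge subtends an angle of at most $60^\circ$ at any other vertex. The claim follows.

Four-color the contracted graph and pull the coloring back. Each vertex of a set $J$ sees at most two colors, so we add it to two color classes that it does not see. The union of the sets $J$ is independent, so all four classes remain independent. Their total weight is $w(V)+g(U)$, which is therefore at most $4\alpha_w(G)$.
\end{proof}

Let $H_1$ be the set of hinges that have a neighbor in $A$ or two nonadjacent neighbors in $B$. Let $H_0=H\setminus H_1$.

\begin{lemma}\label{lem:hinge}
$w(H_1)\le10g(A)+6g(B)$, and $\frac{11}6w(H_0)\le w(C)+g(C)$.
\end{lemma}
\begin{proof}
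Every edge at a hinge $s$ lies in a triangle. Hence $w(s)\le w(u)+g(u)$ for every neighbor $u$ of $s$. If $u\in A$, then $w(u)\le g(u)$, so $w(s)\le2g(u)$. If $s$ has nonadjacent neighbors $v,v'\in B$, then the move $(\{s\},\{v,v'\})$ gives
\[
2w(s)\le w(v)+w(v')+g(v)+g(v')\le w(s)+g(s)+g(v)+g(v').
\]
Vertices of $A\cup B$ have degree at most five, so summing over $H_1$ proves the first bound.

For adjacent $u\in C$ and $s\in H_0$, put $\lambda(u,s)=1/2$ if they have a common neighbor in $H_0$, and $\lambda(u,s)=2/3$ otherwise. The second bound follows from
\begin{equation}\label{eq:charge}
\sum_s\lambda(u,s)w(s)\le w(u)+g(u)\quad(u\in C),\qquad\quad\sum_u\lambda(u,s)\ge\frac{11}6\quad(s\in H_0).
\end{equation}

Fix $u\in C$. Its link is $P_5$ or $C_6$, and no vertex of $H_0$ has two nonadjacent neighbors in $B$. So the neighbors of $u$ in $H_0$ induce components of size at most two. There are at most three components, and if there are three then all are singletons.

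If there are at most two components, each contributes at most the weight of its heaviest vertex, and these heaviest vertices form the set $J$ of a move at $u$. If there are three, add the inequalities $w(s)+w(s')\le w(u)+g(u)$ for the three pairs and divide by $3$. This proves the first half of \eqref{eq:charge}.

Fix $s\in H_0$. It has five neighbors, and those outside $C$ lie in $B$ and are pairwise adjacent. If at least four neighbors lie in $C$, the sum is at least $2$. Otherwise exactly three do, and the other two form an edge of the link $P_3+P_2$. At most one further vertex of this link is adjacent to an end of that edge. So the sum is at least $\frac12+\frac23+\frac23=\frac{11}6$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:penny}(3)]
By Lemma~\ref{lem:patch},
\[
54\,\Xi-w(V)\ge17w(C)-31w(H_0)-31w(H_1)-55w(A).
\]
Since $31\le17\cdot\frac{11}6$, Lemma~\ref{lem:hinge} gives $31w(H_0)\le17w(C)+17g(C)$. Using also its bound on $w(H_1)$, the inequality $w(A)\le g(A)$, and Lemma~\ref{lem:move}, we obtain
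\[
54\,\Xi-w(V)\ge-17g(C)-186g(B)-365g(A)\ge-365\cdot81\,\Xi.
\]
Thus $w(V)\le29619\,\Xi$, and
\[
\frac{w(V)}{\alpha_w(G)}\le4\cdot\frac{29619}{29620}=4-\frac1{7405}.\qedhere
\]
\end{proof}

Together with Theorems~\ref{thm:ballupper} and~\ref{thm:balllower}, this gives explicit guarantees for unit disks. Polylogarithmic space suffices for a $3.9999$-approximation to $\beta$ and a $(31/8+\eps)$-approximation to $\alpha$. Ratios $13/4-\eps$ for $\beta$ and $16/5-\eps$ for $\alpha$ require $\Omega(n)$ space.

\end{document}
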